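\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Discrete eigenvalues and embedded singular spectrum]{Optimal rates for
discrete eigenvalues in the presence of embedded singular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine how fast the eigenvalues of a discrete Schr\"odinger operator can
converge to $\pm 2$ if there is singular spectrum in $[-2,2]$. The distance of the
$n$th eigenvalue from this interval can be the reciprocal of a tower of exponentials
of height $n+M$, for any fixed $M$, but $M$ cannot tend to infinity with $n$.
This answers a question of Damanik, Killip, and Simon and of Remling. Only an
eigenvalue at zero is compatible with such a rate. For other embedded eigenvalues
and for singular continuous spectrum, I find sharp doubly exponential thresholds.
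\end{abstract}
\maketitle

\section{Introduction}
This paper is about the difference equation
\begin{equation}
\label{se}
y_{n+1}+y_{n-1}+V(n)y_n=Ey_n
\end{equation}
and the self-adjoint operator $H$ on $\ell_2(\mathbb N)$ given by its left-hand side
and the boundary condition $y_0=0$. Throughout, $V$ is real and $V(n)\to 0$.
For bounded $V$, this is the same as assuming that $\sigma_{ess}\subset[-2,2]$
\cite{DHKS}. Let $d_1\ge d_2\ge\ldots$ be the distances from $[-2,2]$ of the
eigenvalues outside this interval, both sides taken together. We put $d_n=0$ if there
are fewer than $n$ such eigenvalues.

Damanik and Killip \cite{DK} proved that the spectrum is purely absolutely continuous
on $[-2,2]$ if $d_n=0$ eventually. Damanik, Killip, and Simon \cite{DKS} then found an
operator with an embedded eigenvalue and $d_n\lesssim e^{-cn}$. Remling \cite{Rem}
improved this to $d_n\le e^{-cn^2}$, which appears to be the best rate known so far,
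and he suggested, with reservations, that it might be optimal. In the other direction,
Damanik and Remling \cite{DR} showed, in the continuous setting, that decay of the
$d_n$ restricts the Hausdorff dimension of the singular part of the spectral measure.
The following question was left open in \cite{DKS,Rem}:
\textit{Does embedded singular spectrum force any lower bound on the $d_n$, and if so,
what is the best one?}

The answer involves the tower function
\[
T_0=1,\qquad T_{n+1}=e^{T_n}.
\]
\begin{Theorem}
\label{T1}
For every $M\in\mathbb N$, there is a potential with these properties:\\
(1) $E=0$ is an eigenvalue of $H$.\\
(2) $d_n\le 1/T_{n+M}$ for all $n\ge 1$.
\end{Theorem}
\begin{Theorem}
\label{T2}
(1) If $H$ has an eigenvalue in $[-2,2]$, then there is an $M$ such that
$d_n\ge 1/T_{n+M}$ for all $n\ge 1$.\\
(2) If the spectrum is not purely absolutely continuous on $[-2,2]$, then there is an
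$M$ such that $d_n\ge 1/T_{n+M}$ for infinitely many $n$.
\end{Theorem}
So a bound $d_n\le\delta_n$ is compatible with an embedded eigenvalue if and only if
$\delta_n\ge 1/T_{n+M}$ for some $M$ and all $n$. In Theorem \ref{T2}(2), one cannot ask
for all $n$. Indeed, a sufficiently sparse potential with non-zero values
$v_n\downarrow 0$, $\sum v_n^2=\infty$, has singular continuous spectrum \cite{KLS}.
Here $d_n\le v_n$, and $v_n$ can be as small as we please along a subsequence.

The potential of Theorem \ref{T1} is easy to write down. Let $\ell_j=T_{j+M}$, $x_1=2$,
$x_{j+1}=x_j+2\lceil\ell_{j+1}^3\rceil$, and
\begin{equation}
\label{defV}
V(n)=\frac{(-1)^n}{n-x_j+\ell_j}\qquad (x_j\le n<x_{j+1}),
\end{equation}
with a suitable $V(1)\in[0,1]$. The idea is the following. The potential $(-1)^n/n$
has no spectrum outside $[-2,2]$ \cite{DHKS}, and its decaying solution at $E=0$ misses
$\ell_2$ only by a logarithm. The examples of \cite{DKS,Rem} increase the coupling
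constant. We keep the critical coupling and occasionally reset the denominator instead.
A reset costs one eigenvalue and gains a power of the current length scale.
This power pays for the logarithm of the next scale, which can therefore be
exponentially larger.

This mechanism is special to $E=0$. The other kinds of singular spectrum have their
own thresholds. Put
\[
\lambda_r=\frac{\sqrt{2r}+1}{\sqrt{2r}-1},\qquad\text{so that }\lambda_1=3+2\sqrt2 .
\]
\begin{Theorem}
\label{T3}
Let $E_1,\ldots,E_r\in(-2,2)\setminus\{0\}$ have distinct absolute values.\\
(1) If all $E_i$ are eigenvalues of $H$, then $d_n\ge\exp(-C\lambda_r^n)$ for some $C$
and all $n$. If $2$ or $-2$ is an eigenvalue, then $d_n\ge\exp(-C\lambda_1^n)$.\\
(2) If $1<\lambda<\lambda_r$, then there is a potential for which all $E_i$ are
eigenvalues and $d_n\le\exp(-\lambda^n)$ for all large $n$.
\end{Theorem}
\begin{Theorem}
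\label{T4}
(1) If $d_n\le\exp(-e^{cn})$ for some $c>0$ and all large $n$, then $H$ has no singular
continuous spectrum and only finitely many eigenvalues in $[-2,2]$.\\
(2) If $c_n\to0$, then there is a potential with non-empty singular continuous
spectrum and $d_n\le\exp(-e^{c_nn})$ for all large $n$.
\end{Theorem}
Theorem \ref{T4} is an analog of Kiselev's result \cite{Kis} that $V=O(1/x)$ is the
borderline for singular continuous spectrum; see \cite{Liu} for its absence in the
discrete case. Our hypotheses do not imply that $V=O(1/n)$, as \eqref{defV} shows.

Theorem \ref{T1} is proved in Sect.\ 2, by a short calculation. Sect.\ 3 describes the
potential between the zeros of two solutions at energies close to $\pm2$, following
\cite{DK,DR}. From this we obtain Theorems \ref{T2}(1) and \ref{T3}(1) in Sect.\ 4, and
Theorems \ref{T4}(1) and \ref{T2}(2) in Sect.\ 5. The remaining examples are built in
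Sect.\ 6.

\section{Quadratic forms}
For real, finitely supported $f$ with $f_0=0$, let
\[
q_\pm(f)=\sum_{n\ge0}(f_{n+1}-f_n)^2\pm\sum_{n\ge1}V(n)f_n^2 .
\]
Then $q_-$ is the form of $2-H$, and the substitution $f_n\to(-1)^nf_n$ turns $q_+$ into
the form of $2+H$. If $h<1$, then completing the square gives
$(f_{n+1}-f_n)^2\ge hf_{n+1}^2-\frac{h}{1-h}f_n^2$. Thus, for any numbers $h_n<1$,
\begin{equation}
\label{ric}
\sum_{n=a}^{b-1}(f_{n+1}-f_n)^2\ge
\sum_{a<n<b}\Bigl(h_{n-1}-\frac{h_n}{1-h_n}\Bigr)f_n^2
-\frac{h_a}{1-h_a}f_a^2+h_{b-1}f_b^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Write \eqref{defV} as $V(n)=(-1)^n/\rho_n$. Then $\rho_n=\rho_{n-1}+1$ except at the
points $x_j$, and these are even.

We begin with part (2), for arbitrary $V(1)\in[0,1]$. The term $(f_1-f_0)^2=f_1^2$
dominates $V(1)f_1^2$. For the other terms, use \eqref{ric} with $a=1$, $h_1=0$, and
large $b$. First take $h_n=1/(\rho_n+1)$ for even $n$ and $h_n=0$ for odd $n$. The
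coefficient of $f_n^2$ in \eqref{ric} is then $-V(n)$ for all $n\ge2$. So $q_+\ge0$,
that is, $H\ge-2$. Next take $h_n=1/(\rho_n+1)$ for odd $n\ge3$ and $h_n=0$ otherwise.
Now the coefficient is $V(n)$, except at $n=x_j$, where it is non-negative. Hence
\[
q_-(f)\ge-\sum_{j\ge1}\ell_j^{-1}f_{x_j}^2 ,
\]
and the min-max principle gives $d_n\le1/\ell_n=1/T_{n+M}$.

For part (1), we adapt the explicit solution from \cite{DHKS}. Let
\[
A_1=1,\qquad A_{i+1}=\Bigl(1+\frac1{\rho_{2i}}\Bigr)A_i,\qquad
g_{2i-1}=g_{2i}=(-1)^iA_i .
\]
Since $A_{i+1}-A_i=A_i/\rho_{2i}=A_{i+1}/\rho_{2i+1}$, the sequence $g$ solves
\eqref{se} with $E=0$ for $n\ge2$. Put $B_j=A_{x_j/2}^2/\ell_j$. From
$(1+1/\rho)^2\ge(\rho+2)/\rho$, we get
\[
A_i^2\ge B_j(2i-x_j+\ell_j)\qquad(x_j\le2i\le x_{j+1}).
\]
In particular, $B_{j+1}\ge\ell_{j+1}^2B_j$, so $B_j\gtrsim\ell_j^2$. It follows that
\[
\sum_{x_j\le2i<x_{j+1}}A_i^{-2}\lesssim\frac{\ln\ell_{j+1}}{B_j}
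=\frac{\ell_j}{B_j}\lesssim\frac1{\ell_j},
\]
and thus $1/g\in\ell_2$. Now define
\[
y_n=g_nS_n,\qquad S_n=\sum_{m\ge n}\frac1{g_mg_{m+1}} .
\]
The terms of this series alternate in sign, and their absolute values decrease to zero.
So $|y_n|\le1/|g_{n+1}|$ and $y\in\ell_2$. The Wronskian of $y$ and $g$ is constant, so
$y$ also solves \eqref{se} for $n\ge2$. Finally,
\[
1\ge S_1=\sum_{i\ge1}\Bigl(\frac1{A_i^2}-\frac1{A_iA_{i+1}}\Bigr)
\ge\frac12\sum_{i\ge1}\Bigl(\frac1{A_i^2}-\frac1{A_{i+1}^2}\Bigr)=\frac12 .
\]
Therefore $V(1)=-y_2/y_1=1/S_1-1$ lies in $[0,1]$, and with this choice, $Hy=0$.
\end{proof}

\section{Riccati and Pr\"ufer variables}
From now on, $y(\cdot,E)$ and $z(\cdot,E)$ are the solutions of \eqref{se} with
$y_0=z_1=0$ and $y_1=z_0=1$, and $\|f\|_L^2=\sum_{n=1}^Lf_n^2$. The spectral measure
$\mu$ of $H$ and the first unit vector satisfies $\int y_my_n\,d\mu=\delta_{mn}$ and
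$\mu(\{E\})=\|y(\cdot,E)\|^{-2}$. By variation of constants, $f=y(\cdot,E+\Delta)$ is
related to the solutions at energy $E$ by
\begin{equation}
\label{voc}
f_n=y_n+\Delta\sum_{m=1}^{n-1}(y_nz_m-z_ny_m)f_m .
\end{equation}

Let $0<\epsilon\le1$ and $N(\epsilon)=\#\{n:d_n>\epsilon\}$. Put $u=y(\cdot,2+\epsilon)$,
and let $v$ be the same solution for the potential $-V$. We call $n\ge1$ a
\textit{zero} of $u$ if $u_n=0$ or $u_nu_{n+1}<0$. By oscillation theory
\cite[Chapter 4]{Te}, $u$ has as many zeros as $H$ has eigenvalues above $2+\epsilon$.
Similarly, the zeros of $v$ count the eigenvalues below $-2-\epsilon$. So $u$ and $v$
have $N(\epsilon)$ zeros in total. Away from these, define $p_n$, $w_n$ by
\[
u_{n+1}/u_n=e^{p_n+w_n},\qquad v_{n+1}/v_n=e^{p_n-w_n}.
\]
The following lemma is a variant of the estimates of \cite[Sect.\ 4]{DK} and
\cite[Lemma 2.2]{DR}.
\begin{Lemma}
\label{Lric}
Consider an interval in $\mathbb N$ without zeros of $u$ or $v$, and relabel it as
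$\{0,\ldots,X\}$. Suppose that $10\le X\le\epsilon^{-1/2}$. Then, with an absolute
constant $C$:\\
(1) $V(n)=w_{n-1}-w_n+Q_n$, where
\[
\sum_{n=1}^{X-2}(p_n^2+w_n^2)+\sum_{n=2}^{X-2}\bigl(|Q_n|+V(n)^2\bigr)\le C .
\]
(2) $\sum_{X/4\le n\le3X/4}V(n)^2\le C/X$.\\
(3) For $1\le m\le X/2$,
\[
\sum_{n=1}^{m-1}n\Bigl[\Bigl(p_n-\frac1{2n}\Bigr)^2+w_n^2\Bigr]\le\frac14\ln m+C .
\]
\end{Lemma}
The proof does not use the initial values of $u,v$. So (3) also holds for the reflected
interval, that is, with $-p_{X-1-n}$, $-w_{X-1-n}$ in place of $p_n$, $w_n$.
\begin{proof}
Divide the equations for $u,v$ by $u_n,v_n$, then add and subtract. For $0<n<X$, this
gives
\begin{gather}
\label{even}
e^{p_n}\cosh w_n+e^{-p_{n-1}}\cosh w_{n-1}=2+\epsilon,\\
\label{odd}
V(n)=e^{-p_{n-1}}\sinh w_{n-1}-e^{p_n}\sinh w_n .
\end{gather}
Write $2+\epsilon=2\cosh\kappa$, so $0<\kappa\le1/X$. Then
$e^{p_n}\le2\cosh\kappa-e^{-p_{n-1}}$, and by induction
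\[
e^{p_n}\le\frac{\sinh(n+1)\kappa}{\sinh n\kappa}\le e^\kappa\,\frac{n+1}n .
\]
This and its reflected version show that
\begin{equation}
\label{pbound}
-\frac2{X-1-n}\le p_n\le\frac2n\qquad(1\le n\le X-2).
\end{equation}
By \eqref{even}, $w_n$ is also bounded in this range. Put $e_n=p_n^2+w_n^2$. For
$2\le n\le X-2$, we deduce from \eqref{odd}, \eqref{even}, and
$e^p\cosh w\ge1+p+e^pw^2/2$ that
\[
|Q_n|\lesssim e_{n-1}+e_n,\qquad
V(n)^2\lesssim w_{n-1}^2+w_n^2\lesssim p_{n-1}-p_n+\epsilon .
\]
Summation and \eqref{pbound} give (1) and (2).

For $2\le n\le X/2$, we have $p_{n-1},p_n=O(1/n)$. Expanding \eqref{even} to second order
yields
\[
p_{n-1}-p_n+\epsilon\ge\Bigl(\frac12-\frac Cn\Bigr)(e_{n-1}+e_n).
\]
Multiply by $n$ and sum over $2\le n\le m$. In view of (1) and \eqref{pbound}, the result
is $\sum_{n=1}^{m-1}(ne_n-p_n)\le C$. Adding $\sum1/(4n)$ gives (3).
\end{proof}

For a real solution $y\not\equiv0$ at $E=2\cos k$, $0<k<\pi$, with any initial values,
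define Pr\"ufer variables by $R_ne^{i\theta_n}=e^{ik}y_n-y_{n-1}$ (compare \cite{KLS}).
Then $R_n^2\asymp y_{n-1}^2+y_n^2$, and \eqref{se} becomes
\[
R_{n+1}e^{i\theta_{n+1}}=R_ne^{i(\theta_n+k)}
\Bigl(1-\frac{V(n)}{\sin k}e^{-i\theta_n}\sin\theta_n\Bigr).
\]
The ratio $R_{n+1}/R_n$ is bounded above and below. Hence, with a suitable choice of the
angles,
\begin{equation}
\label{pru}
\ln\frac{R_{n+1}^2}{R_n^2}=-\frac{V(n)}{\sin k}\sin2\theta_n+O(V(n)^2),\quad
\theta_{n+1}-\theta_n=k+O(|V(n)|).
\end{equation}
The constants depend only on bounds for $\sup|V|$ and $1/\sin k$. Suppose that
$V(n)=w_{n-1}-w_n+Q_n$ for $a\le n<b$, with any sequences $w$, $Q$. Sum by parts and use
$\sin(2\theta+2k)-\sin2\theta=2\sin k\cos(2\theta+k)$. We obtain
\begin{multline}
\label{amp}
\ln\frac{R_b^2}{R_a^2}=-2\sum_{n=a}^{b-1}w_n\cos(2\theta_n+k)\\
+O\Bigl(|w_{a-1}|+|w_{b-1}|+\sum_{n=a}^{b-1}\bigl(w_n^2+V(n)^2+|Q_n|\bigr)\Bigr).
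\end{multline}

We also need a bound on oscillatory sums. If $\alpha_{n+1}-\alpha_n=\omega+O(|V(n)|)$,
then $(e^{i\omega}-1)e^{i\alpha_n}=e^{i\alpha_{n+1}}-e^{i\alpha_n}+O(|V(n)|)$. So if
$\operatorname{dist}(\omega,2\pi\mathbb Z)\ge s$, then, on any interval,
\begin{equation}
\label{osc}
\Bigl|\sum f_ne^{i\alpha_n}\Bigr|\lesssim\frac1s
\Bigl(\max|f_n|+\sum|f_{n+1}-f_n|+\sum|f_nV(n)|\Bigr).
\end{equation}
Call the energies $E_i=2\cos k_i$ ($i=1,\ldots,r$) \textit{$s$-separated}, where
$0<s\le1$, if all $2k_i$, all $2k_i+2k_j$, and all $2k_i-2k_j$ with $i\ne j$ have distance
at least $s$ from $2\pi\mathbb Z$. Energies as in Theorem \ref{T3} are $s$-separated for
some $s$. Given one solution at each $E_i$, with Pr\"ufer variables $R^{(i)}$,
$\theta^{(i)}$, we put
\begin{equation}
\label{Phi}
\Phi_n=\frac1r\sum_{i=1}^r\cos(2\theta_n^{(i)}+k_i),\qquad\eta=(2r)^{-1/2}.
\end{equation}
Then $\Phi_n$ and $\Phi_n^2-\eta^2$ are linear combinations of exponentials to which
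\eqref{osc} applies. Note also that $\lambda_r=(1+\eta)/(1-\eta)$.

\section{Spacing of the zeros}
We now show that an embedded eigenvalue prevents the zeros of $u$ and $v$ from being too
far apart. The constants in this section may depend on $V$ and on the energies under
consideration, but not on $\epsilon$.

Let $1\le L\le\epsilon^{-1/2}$ be an integer; unless stated otherwise,
$L=\lfloor\epsilon^{-1/2}\rfloor$. Let $x_1<\ldots<x_K$ be the zeros of $u$ or $v$ that
are smaller than $L$, so $K\le N(\epsilon)$. Put
\[
x_0=0,\quad x_{K+1}=L,\quad X_j=x_{j+1}-x_j,\quad t_j=\sum_{i<j}\ln X_i .
\]
Then $\ln x_{j+1}\le t_{j+1}+j$. If $X_j\ge12$, Lemma \ref{Lric} applies to
$\{x_j+1,\ldots,x_{j+1}-1\}$. The one-step transfer matrices and their inverses are
bounded. So the estimates on individual intervals given below are trivial if $X_j<12$,
and we may disregard a bounded number of sites near the ends and the midpoint of each
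interval.

Observe that $N(\epsilon)\le n-1$ whenever $\epsilon>d_n$. Thus a bound
$1/\epsilon\le F(K+1)$ for all $\epsilon\in(0,1]$, with an increasing function $F\ge1$,
implies that $d_n\ge1/F(n)$ for all $n$.

\begin{Lemma}
\label{Lzero}
If $0$ is an eigenvalue, then $d_n\ge1/T_{n+M}$ for some $M$ and all $n$.
\end{Lemma}
\begin{proof}
Since $2|w_n|\le2nw_n^2+1/(2n)$, Lemma \ref{Lric}(3) gives
$2\sum_{n=1}^{m-1}|w_n|\le\ln m+C$. Use this in \eqref{amp}, on both halves of the $j$th
interval. For the eigenfunction, we find that
\[
R_{x_j+m}^2\gtrsim\frac{R_{x_j+1}^2}m\quad(1\le m\le X_j/2),\qquad
R_{x_{j+1}+1}^2\gtrsim\frac{R_{x_j+1}^2}{X_j^2}.
\]
As $\sum R_n^2<\infty$, the first estimate shows that $\ln X_j\lesssim R_{x_j+1}^{-2}$.
The second one then gives
\[
\ln X_j\le Y_j,\qquad Y_j\equiv C_0^{j+1}e^{2t_j},
\]
with a constant $C_0\ge e^2$. Hence $Y_{j+1}=C_0Y_jX_j^2\le e^{AY_j}$ for some $A\ge1$.
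Since $2A\le e^A$, it follows that $2AY_{j+1}\le\exp(2AY_j)$. If $M$ is chosen so that
$T_M\ge2AC_0$, then $2AY_j\le T_{j+M}$ by induction. Therefore
$1/\epsilon\le4L^2\le Y_{K+1}\le T_{K+1+M}$.
\end{proof}

At other energies, the logarithmic divergence becomes a power. Suppose that $P_n>0$,
$P_1\asymp1$, and, for some $\beta>0$ and $\alpha>\delta\ge0$,
\begin{equation}
\label{ab}
\sum_{x_j<n\le x_{j+1}}P_n\gtrsim P_{x_j+1}X_j^\alpha,\quad
P_{x_{j+1}+1}\gtrsim P_{x_j+1}X_j^{-\beta},\quad
\sum_{n\le x_{j+1}}P_n\lesssim x_{j+1}^\delta
\end{equation}
for $j=0,\ldots,K$. Then $\alpha(t_{j+1}-t_j)\le\beta t_j+\delta t_{j+1}+C(j+1)$, and by
iteration,
\begin{equation}
\label{geo}
\ln L\le t_{K+1}+K\lesssim\Bigl(\frac{\alpha+\beta}{\alpha-\delta}\Bigr)^K .
\end{equation}
The next proof uses the almost orthogonality of Pr\"ufer phases, as in \cite{KLS}.
\begin{Lemma}
\label{Lr}
Let $E_1,\ldots,E_r$ be as in Theorem \ref{T3}, $\eta=(2r)^{-1/2}$, and
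$0\le\delta<1-\eta$. If $\|y(\cdot,E_i)\|_x^2=O(x^\delta)$ as $x\to\infty$ for each $i$,
then
\[
d_n\ge\exp(-C\lambda^n),\qquad\lambda=\frac{1+\eta}{1-\eta-\delta}.
\]
\end{Lemma}
\begin{proof}
Let $P_n=\prod_i(R_n^{(i)})^{2/r}$. A geometric mean is at most the arithmetic mean, so
the third condition in \eqref{ab} holds. In the coordinates of Lemma \ref{Lric}, part (1)
of that lemma and the Cauchy-Schwarz inequality give $\sum|V(n)|/n\le C$. So
$\sum_{n=1}^{m-1}\Phi_n^2/n=\eta^2\ln m+O(1)$ by \eqref{osc}, and part (3) shows that
\[
2\sum_{n=1}^{m-1}|w_n\Phi_n|\le
\sum_{n=1}^{m-1}\Bigl(2\eta nw_n^2+\frac{\Phi_n^2}{2\eta n}\Bigr)\le\eta\ln m+C
\qquad(m\le X/2).
\]
The reflected estimate holds too. By averaging \eqref{amp} over the $r$ energies, we
obtain \eqref{ab} with $\alpha=1-\eta$, $\beta=2\eta$. Now apply \eqref{geo}.
\end{proof}
\begin{Lemma}
\label{Ledge}
If $2$ or $-2$ is an eigenvalue, then $d_n\ge\exp(-C\lambda_1^n)$.
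\end{Lemma}
\begin{proof}
After replacing $V$ by $-V$ if necessary, we have $y=y(\cdot,2)\in\ell_2$. Let
$\widetilde u=z(\cdot,2+\epsilon)$. This time, take the largest $L\le\epsilon^{-1/2}$
with $4\epsilon\|\widetilde u\|_L\|y\|\le1$; note that $L=1$ satisfies this condition.
As in \cite{JL}, \eqref{voc} gives
$\|u-y\|_L\le2\epsilon\|u\|_L\|\widetilde u\|_L\|y\|$. So $\|u\|_L\le2\|y\|$.

Combine Lemma \ref{Lric}(3) with the inequality
$|a+b|\le\sqrt2\,\bigl(n(a^2+b^2)+\frac1{4n}\bigr)$. In the coordinates of that lemma,
this yields
\begin{equation}
\label{upow}
m^{1-\sqrt2}\lesssim\frac{u_m^2}{u_1^2},\ \frac{u_{X-m}^2}{u_{X-1}^2}
\lesssim m^{1+\sqrt2}\qquad(1\le m\le X/2).
\end{equation}
Thus $P_n=u_{n-1}^2+u_n^2$ satisfies \eqref{ab} with $\alpha=2-\sqrt2$, $\beta=2\sqrt2$,
$\delta=0$, and \eqref{geo} says that $\ln L\le t_{K+1}+K\lesssim\lambda_1^K$.

On the same interval, constancy of the Wronskian gives
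\[
\widetilde u_n=u_n\Bigl(\frac{\widetilde u_1}{u_1}
+(u_1\widetilde u_2-u_2\widetilde u_1)\sum_{m=1}^{n-1}\frac1{u_mu_{m+1}}\Bigr).
\]
By \eqref{upow}, $|\widetilde u_n|\le CX^C(|\widetilde u_1|+|\widetilde u_2|)$ for
$0<n<X$. Multiplying these bounds over the intervals, we see that
$\ln\|\widetilde u\|_{L+1}\le C(t_{K+1}+K+1)\lesssim\lambda_1^K$. Since $L$ is maximal,
either $1/\epsilon<(L+1)^2$ or $1/\epsilon<4\|\widetilde u\|_{L+1}\|y\|$. In both cases,
$\ln(1/\epsilon)\lesssim\lambda_1^K$.
\end{proof}
Lemma \ref{Lr} with $\delta=0$ and Lemma \ref{Ledge} prove Theorem \ref{T3}(1). Since
$\exp(C\lambda_1^n)\le T_{n+M}$ for large $M$, this and Lemma \ref{Lzero} prove
Theorem \ref{T2}(1).

\section{Dyadic decomposition}
We want to apply Lemma \ref{Lr} to the whole singular part $\mu_s$ of $\mu$. For this,
the solutions must be small on \textit{all} large scales, which is more than a bound on
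the Hausdorff dimension provides.
\begin{Lemma}
\label{Lsing}
Suppose that $d_n\lesssim e^{-cn}$ for some $c>0$. Then, for $\mu_s$-almost every
$E\in(-2,2)$, we have $\|y(\cdot,E)\|_L=O(\ln^{12}L)$ as $L\to\infty$.
\end{Lemma}
\begin{proof}
We may assume that $V\not\equiv0$. We identify $E=2\cos k$ with $k$ and restrict $k$ to a
compact interval $\mathcal K\subset(0,\pi)$.

\textit{Step 1: A partition of $\mathbb N$} (compare \cite[Theorem 2.1]{DR}).
Call a dyadic interval $I=\{i2^j+1,\ldots,(i+1)2^j\}$ \textit{light} if
$\sum_IV(n)^2\le B2^{-j}$, and \textit{heavy} otherwise. Choose $B$ so large that
intervals of length $1$ or $2$ are light, and larger than the constant of
Lemma \ref{Lric}. For $j\ge2$, use part (2) of that lemma with $X=3\cdot2^j$,
$\epsilon=X^{-2}$. It shows that $I$ is light unless $\{(i-1)2^j,\ldots,(i+2)2^j\}$
contains $0$ or a zero of $u$ or $v$. Since $N(\epsilon)=O(j)$, there are only $O(j)$
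heavy intervals of length $2^j$.

Dyadic subintervals of light intervals are light, and $\{1,\ldots,2^j\}$ is heavy for
large $j$. So the maximal light intervals partition $\mathbb N$. Let $\mathcal I_j$ be the
set of those of length $2^j$. Their parents are heavy, so $\#\mathcal I_j\lesssim j+1$.
On a light interval, $\sum|V(n)|\le B^{1/2}$, and therefore
\begin{equation}
\label{V1}
\sum_{n\le2^j}|V(n)|\lesssim(j+1)^2 .
\end{equation}
For $I\in\mathcal I_j$, define
\[
F_I(k)=\max_{m\in I}\Bigl|\sum_{n\in I,\,n\le m}V(n)e^{2ikn}\Bigr|,\qquad
G_j=\sum_{I\in\mathcal I_j}F_I\lesssim j+1 .
\]
For any solution, \eqref{pru} shows that the total variation of $\theta_n-kn$ on $I$ is
$O(1)$. So, by \eqref{pru} and summation by parts,
\begin{equation}
\label{varR}
\bigl|\ln R_{m+1}^2-\ln R_{\min I}^2\bigr|\lesssim F_I(k)+2^{-j}\qquad(m\in I).
\end{equation}

\textit{Step 2: If $J\subset\mathcal K$ is an interval of length at most $2^{-j}$, then}
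\begin{equation}
\label{dos}
\int_J\|y\|_{2^j}^2\,d\mu\lesssim(j+1)^2 .
\end{equation}
Fix an energy $E_0$ from $J$ and a small $c_0>0$. By \eqref{V1}, we can cut
$\{1,\ldots,2^j\}$ into $O((j+1)^2)$ intervals $\Lambda$, each of which is a single site
or satisfies $\sum_\Lambda(|V(n)|+|E-E_0|)\le c_0$ for all $E$ from $J$. A single site
contributes at most $1$ to \eqref{dos}.

For the other $\Lambda$, let $y^0$ solve the equation with zero potential at energy $E_0$
and agree with $y$ at the first two sites of $\Lambda$. Variation of constants gives
$\max_\Lambda|y-y^0|\le Cc_0\max_\Lambda|y|$. The Pr\"ufer radius of $y^0$ is constant, so
$|\Lambda|\max_\Lambda|y^0|^2\lesssim\sum_\Lambda(y_n^0)^2$. For small $c_0$, it follows
that $\|y-y^0\|\le\|y^0\|/3$ in $\ell_2(\Lambda)$. Hence $\|y\|\le2\|\Pi y\|$ in
$\ell_2(\Lambda)$, where $\Pi$ is the orthogonal projection onto the two-dimensional space
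of free solutions at energy $E_0$. As the $y_n$ are orthonormal in $L_2(\mu)$, we have
$\int\|\Pi y\|^2\,d\mu=2$. So $\Lambda$ contributes at most $8$, and \eqref{dos} follows.

\textit{Step 3: For $\mu$-almost every $k\in\mathcal K$, there is a $C_k$ such that}
\begin{equation}
\label{Gj}
G_j(k)\,\|y\|_{2^j}\le C_k(j+1)^4\qquad(j\ge0).
\end{equation}
Let $I\in\mathcal I_j$. For a dyadic $I'\subset I$, put
$\varphi_{I'}(k)=\sum_{n\in I'}V(n)e^{2ik(n-\min I)}$. This trigonometric polynomial has
degree at most $2^{j+1}$. Cover $\mathcal K$ by disjoint intervals $J$ of length $2^{-j}$,
and use
\[
\sup_J|\varphi|^2\le2^j\int_J|\varphi|^2\,dk+2\int_J|\varphi\varphi'|\,dk
\]
together with \eqref{dos} and Parseval's identity. This gives
\[
\int_{\mathcal K}|\varphi_{I'}|^2\|y\|_{2^j}^2\,d\mu\lesssim(j+1)^22^j\sum_{I'}V(n)^2 .
\]
An initial segment of $I$ is a disjoint union of at most $j+1$ dyadic intervals, so
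$F_I^2\le(j+1)\sum_{I'}|\varphi_{I'}|^2$. Each site of $I$ lies in $j+1$ intervals $I'$,
and $I$ is light. Thus $\int_{\mathcal K}F_I^2\|y\|_{2^j}^2\,d\mu\lesssim(j+1)^4$ and
$\int_{\mathcal K}G_j^2\|y\|_{2^j}^2\,d\mu\lesssim(j+1)^6$. So
$\sum_j(j+1)^{-8}G_j^2\|y\|_{2^j}^2$ is integrable over $\mathcal K$, which implies
\eqref{Gj}.

\textit{Step 4: Conclusion.}
Fix a $k$ satisfying \eqref{Gj}; constants may now depend on $k$. Call $j$ \textit{low} if
$\|y\|_{2^j}\le(j+1)^6$. If $j$ is not low, then $G_j\lesssim(j+1)^{-2}$. So if only
finitely many $j$ are low, then $\sum G_j<\infty$, and all solutions are bounded by
\eqref{varR}. The set of energies at which all solutions are bounded has $\mu_s$-measure
zero \cite{Sim}. We may thus assume that infinitely many $j$ are low.

Let $j<j'$ be consecutive low indices, so large that $\{1,\ldots,2^{j'}\}$ is heavy. This
set is then a union of intervals from the $\mathcal I_i$ with $i<j'$. By \eqref{varR},
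\[
|\ln R_n^2|\lesssim1+\sum_{i\le j}G_i+\sum_{j<i<j'}G_i\lesssim j^2\qquad(n\le2^{j'}).
\]
Hence $2^{j'}e^{-Cj^2}\lesssim\|y\|_{2^{j'}}^2\le(j'+1)^{12}$, which forces
$j'\lesssim j^2$. For $2^j\le L\le2^{j'}$, we conclude that
$\|y\|_L\le(j'+1)^6\lesssim j^{12}\lesssim\ln^{12}L$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T4}(1) and \ref{T2}(2)]
Suppose that $d_n\le\exp(-e^{cn})$ for large $n$. Choose $r$ so large and $\delta>0$ so
small that the $\lambda$ of Lemma \ref{Lr} is less than $e^c$. By that lemma, at most
$2r-1$ energies $E\in(-2,2)$ satisfy $\|y(\cdot,E)\|_L^2=O(L^\delta)$. By
Lemma \ref{Lsing}, this finite set supports $\mu_s$ on $(-2,2)$. This proves
Theorem \ref{T4}(1).

In particular, singular continuous spectrum implies that
$d_n>\exp(-e^n)\ge1/T_{n+2}$ for infinitely many $n$. Together with Theorem \ref{T2}(1),
this gives Theorem \ref{T2}(2).
\end{proof}

\section{Feedback and splitting}
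The remaining examples consist of \textit{blocks} $\{x_j,\ldots,x_{j+1}\}$, where now
$0=x_0<x_1<\ldots$ are at our disposal. Block $j$ has length $X_j=x_{j+1}-x_j$ and a
parameter $\ell_j$, with $1\le\ell_j\uparrow\infty$. We put
$V(x_j)=\ell_{j-1}^{-1/2}+\ell_j^{-1/2}$ for $j\ge1$. Inside block $j$, we require that
$|V|\le\ell_j^{-1/2}$ and that, for all real $f$,
\begin{equation}
\label{block}
\Bigl|\sum_{x_j<n<x_{j+1}}V(n)f_n^2\Bigr|\le
\sum_{n=x_j}^{x_{j+1}-1}(f_{n+1}-f_n)^2+\ell_j^{-1/2}(f_{x_j}^2+f_{x_{j+1}}^2).
\end{equation}
Summing over $j$, we see that $q_+\ge0$ and $q_-(f)\ge-2\sum V(x_j)f_{x_j}^2$. So, as in
Sect.\ 2,
\begin{equation}
\label{dn}
d_n\le4\ell_{n-1}^{-1/2}.
\end{equation}
By \eqref{pru}, passing the site $x_j$ changes $\ln R^2$ only by $O(\ell_{j-1}^{-1/2})$.
We fill the blocks by the familiar device of defining the potential in terms of the
Pr\"ufer angles (see, for example, \cite{Kis}).
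\begin{Lemma}
\label{Lblock}
Let $E_1,\ldots,E_r$ be $s$-separated, $0<\tau<1$, $X\in\mathbb N$, and $\ell\ge C_1/s$.
At each $E_i$, select a solution by prescribing a non-zero pair of real values at $n=0,1$.
Then there is a potential that makes $\{0,\ldots,X\}$ a block with parameter $\ell$, such
that the selected solutions satisfy
\[
\ln\frac{R_m^2}{R_1^2}=-D_m+O\Bigl(\frac1{s\ell}\Bigr)\qquad(1\le m\le X).
\]
Here $\eta=(2r)^{-1/2}$ and
\[
D_m=\tau\eta\sum_{n=1}^{m-1}\gamma_n,\qquad\gamma_n=\frac1{n+\ell}+\frac1{X-n+\ell}.
\]
All other real solutions at these energies satisfy
$|\ln(R_m^2/R_1^2)|\le D_m+O(1/(s\ell))$. The constant $C_1$ and the implied constants
depend only on $r$, $\tau$, and a lower bound for the $\sin k_i$.
\end{Lemma}
\begin{proof}
With $\Phi_n$ as in \eqref{Phi}, put $w_0=0$ and
\[
w_n=\frac\tau{2\eta}\gamma_n\Phi_n,\qquad V(n)=w_{n-1}-w_n\qquad(0<n<X).
\]
This is a recursive definition, because $\Phi_n$ depends only on $V(1),\ldots,V(n-1)$. We
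have $|V(n)|\lesssim\gamma_n\le2/\ell$, so $|V|\le\ell^{-1/2}$ if $C_1$ is large. If
$\theta$ is the angle of any solution at $E_i$, then $2w_n\cos(2\theta_n+k_i)$ equals
$\tau\eta\gamma_n\cos(2\theta_n-2\theta_n^{(i)})$ plus terms to which \eqref{osc}
applies. Since $\sum\gamma_n^2\lesssim1/\ell$, both claims about $R$ follow from
\eqref{amp}.

To prove \eqref{block}, fix a sign and define
\[
g_n=\frac12\Bigl(\frac1{n+\ell}-\frac1{X-n+\ell}\Bigr),\qquad
e_n=w_n^2-\frac{\tau^2}4\gamma_n^2\pm2w_ng_n .
\]
Then $g_{n-1}-g_n=g_n^2+\gamma_n^2/4+O(\gamma_n^3)$. Determine $\widetilde g_n$ for
$0\le n<X$ by $\widetilde g_{n-1}-\widetilde g_n=e_n$ and
$\widetilde g_{\lfloor X/2\rfloor}=0$. Since $e_n$ is a linear combination of
$\gamma_n^2(\Phi_n^2-\eta^2)$ and $\gamma_ng_n\Phi_n$, we can use \eqref{osc} between $n$
and the midpoint. This gives $\widetilde g_n=O(\gamma_n^2/s)$. Now take
$h_n=\pm w_n+g_n+\widetilde g_n=O(\gamma_n)$. For $0<n<X$, we have
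$h_n^2=g_n^2+\tau^2\gamma_n^2/4+e_n+O(\gamma_n^3/s)$, and thus
\[
h_{n-1}-\frac{h_n}{1-h_n}=\pm V(n)+\frac{1-\tau^2}4\gamma_n^2+O(\gamma_n^3/s)\ge\pm V(n)
\]
if $C_1$ is large. The coefficients of the boundary terms in \eqref{ric} are $O(1/\ell)$,
so \eqref{block} follows.
\end{proof}
Comparison with integrals shows that
\begin{equation}
\label{D}
e^{-D_m}\lesssim(\ell/m)^{\tau\eta},\qquad e^{-D_X}\asymp(1+X/\ell)^{-2\tau\eta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Fix $\xi\in(\lambda,\lambda_r)$. Choose $\tau<1$ and $\delta>0$ so that
$\eta'=\tau(1-\delta)\eta$ still satisfies $\xi<(1+\eta')/(1-\eta')$. Let
$X_j=\lceil\exp(A\xi^j)\rceil$ and $\ell_j=X_j^\delta$, with $A$ so large that
$\ell_0\ge C_1/s$. Fill every block by Lemma \ref{Lblock}, selecting the solutions
$y(\cdot,E_i)$. By \eqref{D}, the sum of $R_n^2$ over block $j$ is at most
\[
C^{j+1}X_j^{1-\eta'}\prod_{i<j}X_i^{-2\eta'}
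=\exp\Bigl[A\xi^j\Bigl(1-\eta'-\frac{2\eta'}{\xi-1}\Bigr)+O(j+1)\Bigr].
\]
The factor in parentheses is negative, so all $E_i$ are eigenvalues. The bound on $d_n$
follows from \eqref{dn}.
\end{proof}

For Theorem \ref{T4}(2), we follow Kiselev's strategy \cite{Kis} of repeatedly splitting
each eigenvalue into two of about half the weight. The splitting is done differently here,
because we must keep the number of blocks small. From now on, $\tau=1/2$ and all energies
lie in $(1/2,3/2)$. Such energies are $s$-separated as soon as their mutual distances are
at least $s$.

Suppose that blocks $0,\ldots,J-1$ have been built, and write $b=x_J$. Let $S$ be an
$s$-separated set of $r$ energies, and let $\ell\ge C_1/s$ be at least as large as the
parameters used so far. The \textit{standard tail} for $S$ consists of the blocks from
Lemma \ref{Lblock} with selected solutions $y(\cdot,E)$, $E\in S$, and
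\[
\ell_{J+i}=\ell\exp(\xi^i/2),\qquad X_{J+i}=\lceil\ell\exp(\xi^i)\rceil,\qquad
\xi=1+\eta/4\qquad(i\ge0).
\]
By \eqref{D}, block $J+i$ multiplies $R^2$ by at most $C\exp(-\eta\xi^i/2)$. Since
$\frac\eta2\sum_{m<i}\xi^m=2\xi^i-2$, the selected solutions obey
\begin{equation}
\label{tail}
\sum_{n>b}R_n^2\le\ell R_{b+1}^2\sum_{i\ge0}C^{i+1}\exp(2-\xi^i)\le C_2\,\ell R_{b+1}^2 ,
\end{equation}
where $C_2$ depends only on $r$. In particular, $S$ consists of eigenvalues.
\begin{Lemma}
\label{Lsplit}
Suppose that $V$ ends with a standard tail for $S$. Then there is a $c>0$ with the
following property. For every $\epsilon>0$ and all sufficiently large $J$, there is a
potential $V'$ that has the same blocks $0,\ldots,J-1$ as $V$, ends with a standard tail
for a set $S'=\{E^\pm:E\in S\}$, and satisfies:\\
(1) $E-\epsilon<E^-<E<E^+<E+\epsilon$ and
$\bigl|2\mu'(\{E^\pm\})/\mu(\{E\})-1\bigr|<\epsilon$.\\
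(2) $4(\ell'_{n-1})^{-1/2}\le\exp(-e^{cn})$ for all $n\ge J$.
\end{Lemma}
\begin{proof}
We will choose a small $t>0$ and then a large $J$, depending on $t$. Implied constants may
depend on $V$, but not on $t$ or $J$.

Along the tail of $V$, the errors from Lemma \ref{Lblock} and from the sites $x_j$ are
summable. So there is a non-increasing sequence $\Gamma_n$, the product of the factors
$e^{-D}$ accumulated up to $n$, such that
\[
R_n(y)^2\asymp\Gamma_n,\qquad R_n(z)^2\asymp1/\Gamma_n\qquad(E\in S).
\]
The lower bound on $R_n(z)$ comes from the Wronskian. Since $\sum\Gamma_n<\infty$, we have
$n\Gamma_n\to0$.

Let $a=x_J$ and $\Gamma=\Gamma_a$. Discard the blocks to the right of $a$, and attach two
new ones with parameter $\ell_{J-1}\le a$. The first has zero potential and length
$\lceil t^2/\Gamma\rceil$. The second comes from Lemma \ref{Lblock}, where we now select
the solutions $z(\cdot,E)$, $E\in S$. Its length is $\lceil t^{-2/\eta}\ell_{J-1}\rceil$,
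so $e^{-D_X}\asymp t^2$. For fixed $t$, both this length and $a$ are $o(1/\Gamma)$ as
$J\to\infty$. Let $b$ be the right endpoint of the second block. For $E\in S$ and large
$J$, the solutions for the new potential satisfy
\begin{gather}
\label{conc}
\sum_{a<n\le b}y_n^2\lesssim t^2,\qquad\|z\|_b\asymp t/\Gamma,\qquad
\|z\|_a\le t\|z\|_b,\\
\label{end}
\|y\|_b^2=\frac{1+O(t)}{\mu(\{E\})},\qquad R_{b+1}(y)^2\lesssim\Gamma/t^2,\qquad
R_{b+1}(z)^2\lesssim t^2/\Gamma .
\end{gather}
This is true whatever value in $[0,2]$ is later assigned to $V'(b)$.

Put $E^\pm=E\pm\Delta$, with $\Delta=(\|y\|_b\|z\|_b)^{-1}\asymp\Gamma/t$. Write
$\widehat y=y/\|y\|_b$, $\widehat z=z/\|z\|_b$, and $f=y(\cdot,E^\pm)/\|y\|_b$. Then
\eqref{voc} reads
\[
f_n=\alpha_n\widehat y_n+\beta_n\widehat z_n,\qquad
\alpha_n=1\pm\sum_{m=1}^{n-1}\widehat z_mf_m,\qquad
\beta_n=\mp\sum_{m=1}^{n-1}\widehat y_mf_m .
\]
In step $n$, the quantity $|\alpha_n|+|\beta_n|$ grows at most by the factor
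$1+(|\widehat y_n|+|\widehat z_n|)^2$. So it is bounded by $e^4$ for $n\le b+1$, and
$\|f\|_b=O(1)$.

By \eqref{conc}, $\widehat z$ has norm $O(t)$ on $[1,a]$, and $\widehat y$ has norm $O(t)$
on $(a,b]$. Thus $\alpha_n=1+O(t)$ for $n\le a$, and $f=\widehat y+O(t)$ in
$\ell_2([1,a])$. This implies that $\beta_n=\mp1+O(t)$ for $a<n\le b+1$, so
$f=\mp\widehat z+O(t)$ in $\ell_2((a,b])$. It follows that
\[
\|f\|_b^2=2+O(t),\qquad\alpha_{b+1}=O(t).
\]
The identity $f_n=\alpha_{b+1}\widehat y_n+\beta_{b+1}\widehat z_n$ holds for both $n=b$
and $n=b+1$. So \eqref{conc} and \eqref{end} give $R_{b+1}(f)^2\lesssim\Gamma$.

For large $J$, the set $S'$ is $s'$-separated with $s'\asymp\Gamma/t$. Attach a standard
tail for $S'$ with $\ell=C_1/s'\asymp t/\Gamma$; this number exceeds $\ell_{J-1}$ when $J$
is large. By \eqref{tail}, $\sum_{n>b}f_n^2\lesssim t$. Hence
$\|y(\cdot,E^\pm)\|^2=(2+O(t))/\mu(\{E\})$, and (1) holds if $t$ is small and $J$ is
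large.

Finally, let $\xi>\xi'>1$ belong to the old and the new tail. For $j\ge J-1$, we have
both $\ln\ell'_j\ge\ln\ell_{J-1}\gtrsim\xi^J$ and $\ln\ell'_j\gtrsim(\xi')^{j-J}$. Thus
$\ln\ell'_j\gtrsim(\xi')^{j/2}$, and (2) holds with $c=\frac13\ln\xi'$ for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(2)]
Let $V_0$ consist of a standard tail for $S_0=\{1\}$. Obtain $V_{q+1}$, $S_{q+1}$ from
$V_q$, $S_q$ by Lemma \ref{Lsplit}, with $\epsilon=\epsilon_q\le2^{-q-1}$ and $J=J_q$.
Take $J_q$ increasing and so large that $c_n\le c$ for $n\ge J_q$, where $c$ is the
constant of this step. By making $\epsilon_q$ small, we can also arrange the following:
the points $E\in S_q$ lie in the interiors of disjoint closed intervals
$I_E\subset(1/2,3/2)$ of length at most $4^{-q}$, and $I_{E^\pm}\subset I_E$.

Each block is changed only finitely often, so the $V_q$ converge pointwise to a potential
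$V$ that is again made of blocks. By \eqref{dn} and Lemma \ref{Lsplit}(2), it satisfies
$d_n\le\exp(-e^{c_nn})$ for $n\ge J_0$.

The $V_q$ are uniformly bounded, so their spectral measures $\mu_q$ converge weakly to
$\mu$. Let $\nu_q$ be the restriction of $\mu_q$ to $S_q$, and let $\nu$ be a weak limit
point of the $\nu_q$. Then $\nu\le\mu$. By Lemma \ref{Lsplit}(1), all atoms of $\nu_q$
have mass $\asymp2^{-q}$, uniformly in $q$. Therefore $\nu(I_E)\asymp2^{-q}$ for
$E\in S_q$, and $\nu$ is supported by the Lebesgue null set
$\bigcap_q\bigcup_{E\in S_q}I_E$. So $\nu$ is a non-zero singular measure without atoms,
and the singular continuous part of $\mu$ does not vanish.
\end{proof}

\end{document}
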